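\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\centerline{\Large\bf All-order scattering theory of}
\centerline{\Large\bf space-time non-commutative QED}
\vskip 1.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\vskip 0.5cm
\noindent
An S-matrix for space-time non-commutative QED is constructed which is
gauge invariant, Lorentz covariant and unitary on the physical states,
to all orders in the coupling and without expansion in $\theta$.
Its Feynman rule is given in closed form, as an alternating sum over
strongly connected partial orientations of each graph, and is applied to
the photon field of the Seiberg--Witten map.
These properties hold exactly at every value of a gauge invariant cutoff,
whose removal is not considered.
The tree amplitudes are those of the $\star$-time ordering of Rim and Yee.
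A two-loop obstruction, which motivates the choice of variables,
is also derived.

\newpage

\section{Introduction}

A non-commutative field theory lives on coordinates which obey
\begin{equation}
[x^\mu,x^\nu]=i\theta^{\mu\nu}
\end{equation}
with constant $\theta$. In practice one keeps ordinary coordinates and
multiplies fields with the Moyal product,
\begin{equation}
e^{-ipx}\star e^{-iqx}=e^{-\frac i2 p\wedge q}\,e^{-i(p+q)x},
\qquad p\wedge q=\theta^{\mu\nu}p_\mu q_\nu .
\end{equation}
In the space-time non-commutative (STNC) case, $\theta^{0i}\neq0$, the legs
of a vertex sit at different times. Time ordering then has no evident
meaning, and the ordinary Feynman rule violates unitarity \cite{gm}.

Rim and Yee \cite{ry0,ry} proposed a $\star$-time ordering in which a
connected graph with $n$ vertices carries only $n-1$ step functions, the
``minimal realization''. In \cite{ry} they applied it to STNC QED and
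verified the Ward identity for the tree-level Compton amplitude. Higher
orders were left open, with the suggestion that BRST symmetry be used.
The question is essential, because a covariant photon lives in a space of
indefinite metric. Without the Ward identity, $S^\dagger S=1$ does not
imply that probability is conserved.

Other approaches also stop short of this point. Time-ordered perturbation
theory \cite{bdfp,ls} is formally unitary, but already at tree level it
breaks the Ward identity \cite{orz} and the Lorentz subgroup that fixes
$\theta$ \cite{r1}. For scalar fields, Heslop and Sibold restored this
subgroup by light-front ordering \cite{hs}. Also for scalar fields,
Reichenbach traced the loss of unitarity to closed cycles of retarded
functions and proposed a modified theory to avoid it \cite{r2}; this is the
closest in spirit to our rule. In the Yang--Feldman approach to STNC QED,
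Zahn obtained the tree-level Ward identity and the one-loop two-point
function \cite{zahn}. To our knowledge, no prescription exact in $\theta$
has been shown to give both unitarity and the Ward identity to all orders.

In this paper we give such a prescription, for any number of loops and
external particles. It has two ingredients. The first is a new time
ordering, built from Feynman and Wightman functions with rational
coefficients. At one loop it removes the closed retarded and advanced
chains, as Feynman and DeWitt did in local theories \cite{fd}. At higher
loops it is related to loop-tree duality \cite{ltd}, and its form is
modelled on the Brianchon--Gram relation for polyhedra \cite{conv}.
(Strongly connected orientations appear in a different role in
\cite{fopt}.) The second ingredient is the known $\theta$-exact
Seiberg--Witten map \cite{sw,martin}. With it, the proof of gauge invariance
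only requires the cancellation of fermion propagators, and the time ordering
is designed to permit this.

In section \ref{S} the S-matrix is introduced and the results are stated.
Section \ref{F} gives the Feynman rule. Unitarity and causality are proved
in section \ref{U}, and gauge invariance in section \ref{W}.
In section \ref{T} the tree amplitudes are identified with those of
\cite{ry}. Section \ref{O} shows that the usual diagrammatic BRST argument
meets an obstruction at two loops. We conclude in section \ref{L}.

\section{S-matrix of STNC QED \label{S}}

We work in four dimensions with the action
\begin{equation}
I[A,\psi]=\int d^4x\,\Big\{-\frac14F_{\mu\nu}\star F^{\mu\nu}
+\bar\psi\,(K+g\gamma^\mu A_\mu\star)\,\psi\Big\},
\label{action}
\end{equation}
where $K=i\gamma^\mu\partial_\mu-m$, $m>0$, and
$F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu-ig[A_\mu,A_\nu]_\star$.
It is invariant under
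\begin{equation}
\delta A_\mu=\partial_\mu\Lambda-ig[A_\mu,\Lambda]_\star ,\qquad
\delta\psi=ig\Lambda\star\psi .
\label{gauge}
\end{equation}

Let $\star_h$ be the Moyal product with parameter $h\theta$. The
Seiberg--Witten equations
\begin{equation}
\frac{dA_\mu}{dh}=-\frac g4\theta^{\alpha\beta}
\{A_\alpha,\partial_\beta A_\mu+F_{\beta\mu}\}_{\star_h},\qquad
\frac{d\Lambda}{dh}=\frac g4\theta^{\alpha\beta}
\{\partial_\alpha\Lambda,A_\beta\}_{\star_h}
\end{equation}
are solved in powers of $g$, starting from $A=a$ and $\Lambda=\lambda$ at
$h=0$. We quote the following result \cite{sw,martin}. At $h=1$ one obtains
real series $A[a]=a+O(g)$ and $\Lambda[\lambda,a]=\lambda+O(g)$ such that
the abelian variation $\delta_\lambda a=\partial\lambda$ induces the
variation (\ref{gauge}) of $A$. Each order is an iterated integral, over a
bounded range of $h$, of Moyal products of derivatives of the fields. It
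therefore has no poles in momentum space and is a continuous multilinear
map of Schwartz functions.

As in \cite{gw}, the fermion is left untransformed. The interaction is
$V=V_\gamma+V_f$, with
\begin{equation}
V_\gamma=-\frac14\int d^4x\,\big(F^2-f^2\big),\qquad
V_f=\int d^4x\,\bar\psi B\psi,\qquad
B=g\gamma^\mu A_\mu[a]\star ,
\end{equation}
where $F$ is the field strength of $A[a]$ and
$f_{\mu\nu}=\partial_\mu a_\nu-\partial_\nu a_\mu$.
It is Hermitian and has finitely many vertices at each order in $g$.
Put $L=g\Lambda[\lambda,a]\star$. Since
$[K,L]=ig\gamma^\mu\partial_\mu\Lambda\star$, varying $a$ alone gives
\begin{equation}
\delta_\lambda V_\gamma=0,\qquad
i\,\delta_\lambda B=[K,L]+BL-LB .
\label{var}
\end{equation}

To make every term finite we need a cutoff which respects (\ref{var}).
Let $u$ and $\varphi$ be real smooth functions of compact support, with
$u=1$ on a large region and $\varphi$ close to a delta function. Denote
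convolution with $\varphi$ by a prime, and put
\begin{equation}
(\rho a)_\mu(x)=u(x)\,a'_\mu(x)
+\partial_\mu u(x)\int_0^1d\tau\,x^\nu a'_\nu(\tau x).
\end{equation}
The map $\rho$ has a real smooth kernel of compact support. It takes
gradients to gradients,
\begin{equation}
\rho\,\partial\lambda=\partial\big[u\,(\lambda'-\lambda'(0))\big].
\label{rho}
\end{equation}
From now on $a$ is replaced by $\rho a$ inside $V$. By (\ref{rho}), the
relations (\ref{var}) then hold for arbitrary $\lambda$, with $L$ built from
$\rho a$ and the function in the bracket.

The in-fields are the free Dirac field $\psi$ and the free Gupta--Bleuler
photon $a$ in the Feynman gauge. There are no ghosts. The fields act on the
space $\mathcal D$ of finite-particle states whose wave functions are
restrictions of Schwartz functions to the mass shells. The S-matrix is the
formal power series in $g$
\begin{equation}
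S=T_\diamond\,e^{iV}
=\sum_{n=0}^\infty\frac{i^n}{n!}\,T_\diamond\{V^n\},
\label{smatrix}
\end{equation}
where the ordering $T_\diamond$ is defined in the next section.
For every $\theta$ and every $\rho$ we shall prove the following.

\medskip\noindent
(I) Each order of $S$ is an operator on $\mathcal D$, and
$S^\dagger S=SS^\dagger=1$.

\smallskip\noindent
(II) The Ward identity $k^\mu M_\mu=0$ holds for every external photon of
every amplitude, and $S$ does not depend on the gauge of the photon
propagator. Moreover $S$ is unitary on the positive definite space of
electrons, positrons and transverse photons.

\smallskip\noindent
(III) The ordering $T_\diamond$ is Lorentz covariant and obeys causal
factorization. Thus $\theta$ and $\rho$ are the only sources of frame
dependence.

\smallskip\noindent
(IV) Tree graphs need no cutoff. For $\rho=1$ and generic momenta they give
the physical tree amplitudes of \cite{ry}.

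\section{Feynman Rule \label{F}}

Orient each line $e$ of a graph from a vertex $e_-$ to a vertex $e_+$.
Let $\phi(x)$ and $\phi'(y)$ be the legs that it joins at $e_+$ and $e_-$,
and put $z_e=x-y$. We use three contractions,
\begin{equation}
G^+=\langle\phi(x)\phi'(y)\rangle,\quad
G^-=\pm\langle\phi'(y)\phi(x)\rangle,\quad
G^0=\vartheta(z^0)G^++\vartheta(-z^0)G^- .
\end{equation}
The minus sign is for fermions and $\vartheta$ is the step function.
The product $T_\diamond\{V^n\}$ is computed as follows.

\medskip\noindent
(1) Sum over all Wick pairings $\Gamma$ of the $n$ vertices, including
pairings within a vertex. Vertex factors and fermion signs are the usual
ones, and unpaired legs are normal ordered. All derivatives and
$\star$-operations act on the contractions from outside.

\smallskip\noindent
(2) Give each photon line a {\sl delay} $\xi_e\in[-1,1]$. Give each fermion
line the delay $\xi_e=0$.

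\smallskip\noindent
(3) A {\sl pattern} is a list $s$ of labels $s_e\in\{+,-,0\}$ which can be
written as
\begin{equation}
s_e={\rm sign}\,(t_{e_+}-t_{e_-}+\xi_e)
\label{pattern}
\end{equation}
for some real numbers $t_1,\dots,t_n$. These auxiliary times are unrelated
to the arguments of the fields. The value of the pattern is
$[s]=\prod_eG_e^{s_e}$.

\smallskip\noindent
(4) Draw an arrow along $e$ if $s_e=+$ and against $e$ if $s_e=-$.
A zero line may be traversed both ways. The pattern is {\sl closed} if,
within each connected component of $\Gamma$, every vertex can be reached
from every other.

\smallskip\noindent
(5) Let $c(\Gamma)$ be the number of components of $\Gamma$, and $c(s)$ the
number of components when only the zero lines are kept. Put
$d(s)=c(s)-c(\Gamma)$ and
\begin{equation}
W_\xi(\Gamma)=\sum_{s\ {\rm closed}}(-1)^{d(s)}\,[s].
\label{rule}
\end{equation}

\noindent
(6) In place of the product of Feynman propagators, use the average
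$W(\Gamma)$ of $W_\xi(\Gamma)$ over independent, uniformly distributed
photon delays.

\medskip
Reversing a photon line amounts to $\xi_e\to-\xi_e$, so $W$ does not depend
on the orientation. Its coefficients are signed volumes of rational
polytopes. We may assume $\xi$ generic, so that no cycle containing a photon
line has zero total delay. By (\ref{pattern}), the only cycles of zero lines
are then closed fermion loops. These loops are disjoint, since a vertex has
at most two fermion legs.

\medskip
We now check that every term is finite. The kernel of a vertex is a Schwartz
function of its photon momenta and, for $V_f$, of the difference of its
fermion momenta, times a Moyal phase. Because of $\rho$, momentum is not
conserved at a vertex. The line momenta are thus independent variables, and
$[s]$ is a tensor product of tempered distributions. A divergence can come
only from a common shift of all momenta along a fermion line.

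On an open line this shift is fixed by the two ends. The resulting kernel
is smooth, grows at most polynomially in the sum of the end momenta, and
decreases rapidly in the other variables. Such a kernel maps $\mathcal D$
into itself.

On a closed loop with momenta $p_1,\dots,p_k$ the phases multiply to
$\exp(-\frac i2\sum_jp_j\wedge p_{j+1})$. This is invariant under a common
shift, so it can be absorbed into the photon part of the vertices. What
remains is an ordinary QED loop with $k$ vector vertices in a fixed cyclic
order. Orient it along the fermion flow. The differences of the auxiliary
times add up to zero, so its labels $\sigma$ are either all zero or
{\sl mixed}, that is, contain both signs. In the mixed case two momenta
$p_i,p_j$ lie on opposite mass shells. Then $|p_i-p_j|$ controls both, and
the loop $\Pi_k^\sigma$ converges.

If all labels vanish, we define the loop to be the dimensionally
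regularized, minimally subtracted one-loop function $\Pi_k$ of ordinary QED.
We use three standard properties, which hold for each cyclic order
\cite{thv}.

\smallskip\noindent
(a) $\Pi_k$ is a covariant tempered distribution, and $\Pi_1=0$. Unless all
its vertices coincide, $\Pi_k$ equals the product of propagators.

\smallskip\noindent
(b) The loop $\bar\Pi_k$ of anti-Feynman propagators
$\bar G^0=G^++G^--G^0$ obeys the cutting rule
\begin{equation}
\bar\Pi_k=(-1)^{k-1}\Pi_k
+\sum_{\sigma\ {\rm mixed}}(-1)^{\#\{j:\,\sigma_j=0\}}\,\Pi^\sigma_k .
\label{loopcut}
\end{equation}
This form is obtained by expanding $\prod\bar G^0$ and dropping the purely
advanced and purely retarded loops $\prod(G^\pm-G^0)$, which vanish.

\smallskip\noindent
(c) The Ward--Takahashi identity holds. A gradient at one vertex of $\Pi_k$
gives the difference of the two loops $\Pi_{k-1}$ in which an adjacent
propagator is cancelled.

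\smallskip
This completes the definition of $S$ and proves its finiteness. The
covariance in (III) is also clear, since $W$ is a numerical combination of
covariant distributions.

\medskip
Three examples show how the rule works. On a tree only the zero pattern is
closed, so $W=\prod G^0$.

Next take a single cycle with at least one photon line, oriented
cyclically. If the total delay is positive, the closed patterns have
$j\ge1$ labels $+$ and all others zero, and $d=j-1$. Their sum is
$\prod G^0-\prod(G^0-G^+)$. Averaging with the opposite case gives
\begin{equation}
W=\prod_eG_e^0-\frac12\prod_e(G^0_e-G^+_e)-\frac12\prod_e(G^0_e-G^-_e).
\label{oneloop}
\end{equation}
The subtracted terms are the closed advanced and retarded chains.

Finally take two vertices joined by $k$ parallel photon lines, with
$\xi_1<\dots<\xi_k$. Then
\begin{equation}
W_\xi=\sum_{j=1}^kG^-_1\cdots G^-_{j-1}G^0_jG^+_{j+1}\cdots G^+_k
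-\sum_{j=1}^{k-1}G^-_1\cdots G^-_jG^+_{j+1}\cdots G^+_k .
\label{banana}
\end{equation}
For $k=2$, with $\vartheta_j=\vartheta(z_j^0)$, the average is
\begin{equation}
W=\frac12\sum_{j=1,2}\big\{\vartheta_jG_1^+G_2^+
+(1-\vartheta_j)G_1^-G_2^-\big\}
+\frac{\vartheta_1-\vartheta_2}2\,\big(G_1^+G_2^--G_1^-G_2^+\big).
\label{bubble}
\end{equation}

We remark that the first term of (\ref{bubble}) is the minimal realization
of \cite{ry}, symmetrized in the two lines. Taken alone it is not Lorentz
invariant: at space-like $z_1$ it jumps across $z_1^0=0$ by
$\frac12G_1^+(G_2^+-G_2^-)$. The second term cancels this jump. Thus
$T_\diamond$ differs from the $\star$-time ordering from one loop on.

\section{Unitarity and Causality \label{U}}

Fix $\Gamma$ and a generic $\xi$. The times which produce a pattern $s$ form
a relatively open convex cell of dimension $c(s)$ in $\mathbb R^n$.
Divide out the common shift of the times in each component of $\Gamma$.
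The cell then has dimension $d(s)$, and its closure is a polyhedron
containing no straight line. Its faces are the cells of the patterns
$s'\le s$, where $s'\le s$ means that $s'$ arises from $s$ by changing some
labels to zero.

The cell is unbounded exactly when there is a displacement of the times
which is non-constant on some component, constant across zero lines, and
non-decreasing along arrows. If $s$ is closed there is no such displacement.
Otherwise one is given by the indicator of the set reachable from a suitable
vertex. So the closed patterns are the bounded cells.

It follows that for every pattern $s$
\begin{equation}
\sum_{s'\le s,\ s'\ {\rm closed}}(-1)^{d(s')}=1 .
\label{euler}
\end{equation}
To see this, cut the polyhedron down to a polytope by a distant hyperplane.
Each unbounded face yields two faces of adjacent dimensions, whose
contributions cancel. Then (\ref{euler}) is the Euler relation of the
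polytope.

\medskip
We first compute $S^\dagger$. Since $V$ is Hermitian, $S^\dagger$ is
obtained from $S$ by the replacements $i\to-i$, $G^\pm\to G^\mp$,
$G^0\to\bar G^0$ and $\Pi_k\to\bar\Pi_k$. Let $\bar W_\xi$ denote
(\ref{rule}) after these replacements. We claim that
\begin{equation}
\bar W_{-\xi}(\Gamma)=\sum_{{\rm all}\ s}(-1)^{r(s)}\,[s],
\qquad r(s)=n-c(s),
\label{conj}
\end{equation}
where the sum is over all patterns for the delays $\xi$, closed or not.

The map $s'\to-s'$ takes the closed patterns for $\xi$ to those for $-\xi$.
Hence $\bar W_{-\xi}$ is the sum (\ref{rule}) for $\xi$, with only the zero
lines conjugated. In the term of a closed pattern $s'$, use (\ref{loopcut})
on each loop of zero lines, and $\bar G^0=G^++G^--G^0$ on each remaining
zero line. This produces all lists $s$ which agree with $s'$ on its non-zero
lines and are zero or mixed on each of those loops.

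These lists are exactly the patterns $s\ge s'$. Indeed, every pattern is
zero or mixed on a fermion loop. Conversely, given such a list, choose small
numbers with the prescribed signs on the zero lines of $s'$, adding up to
zero around each loop. There are no other cycles of zero lines, so these
numbers are the differences of a small displacement of the times, and this
displacement realizes $s$.

The sign of $[s]$ in the expansion is $-1$ for each zero line of $s$, with a
further $-1$ for each loop of zero lines. This is $(-1)^{r(s)}$. Therefore
\begin{equation}
\bar W_{-\xi}=\sum_{s'\ {\rm closed}}(-1)^{d(s')}
\sum_{s\ge s'}(-1)^{r(s)}[s],
\end{equation}
and (\ref{euler}) gives (\ref{conj}).

\medskip
Now expand $S^\dagger S$ by Wick's theorem. A graph $\Gamma$ appears once
for each division of its vertices into a set $X$ from $S^\dagger$ and a set
$Y$ from $S$. The lines between the two sets carry Wightman functions with
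arrows from $Y$ to $X$. Call their product $C_{XY}$, and let
$\Gamma_X,\Gamma_Y$ be the two subgraphs. For $n\ge1$ we prove the cutting
equation
\begin{equation}
\sum_{X}(-1)^{|X|}\,\bar W_{-\xi}(\Gamma_X)\,C_{XY}\,W_\xi(\Gamma_Y)=0 .
\label{cutting}
\end{equation}

A pattern on $\Gamma_X$ and a pattern on $\Gamma_Y$, joined by arrows from
$Y$ to $X$, form a pattern $s$ on $\Gamma$: add a large constant to the
times in $X$. Conversely, a pattern on $\Gamma$ restricts to patterns
$s_X,s_Y$ on the subgraphs. As no zero line crosses the cut,
\begin{equation}
r(s)=r(s_X)+r(s_Y),\qquad d(s_Y)=|Y|-r(s_Y)-c(\Gamma_Y).
\end{equation}
By (\ref{rule}) and (\ref{conj}), the coefficient of $[s]$ in
(\ref{cutting}) is therefore
\begin{equation}
(-1)^{n+r(s)}\sum_Y(-1)^{c(\Gamma_Y)} .
\label{coef}
\end{equation}
Here $Y$ runs over the sets for which $s_Y$ is closed and every line between
$Y$ and its complement carries an arrow out of $Y$.

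Divide the vertices into classes of mutually reachable ones, and call a
class {\sl initial} if no arrow enters it from outside. There are $N\ge1$
initial classes, and no line joins two of them. The sets $Y$ in (\ref{coef})
are precisely the unions of initial classes, and $c(\Gamma_Y)$ counts the
classes used. The sum is $(1-1)^N=0$, which proves (\ref{cutting}).

The delays on $\Gamma_X$ and $\Gamma_Y$ are independent, and their
distribution is even. So the average of (\ref{cutting}) is
$\sum_X(-1)^{|X|}\bar W(\Gamma_X)C_{XY}W(\Gamma_Y)=0$. Up to the factor
$i^n/n!$, this is the contribution of $\Gamma$ to $S^\dagger S$. Hence
$S^\dagger S=1$. A formal series beginning with $1$ is invertible, so also
$SS^\dagger=1$. This proves (I).

\medskip
We turn to causality. Divide the vertices into $X$ and $Y$ and orient the
lines between them from $Y$ to $X$. Causal factorization is the statement
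that, in the region where $z_e^0>0$ on all these lines,
\begin{equation}
W(\Gamma)=W(\Gamma_X)\,C_{XY}\,W(\Gamma_Y).
\label{causal}
\end{equation}
In this region $G^0=G^+$ on the cut lines; by property (a) this holds
inside fermion loops as well.

Let $\chi$ be the additive Euler characteristic, which equals $(-1)^k$ on an
open $k$-dimensional cell. Then (\ref{conj}) reads
\begin{equation}
\bar W_{-\xi}(\Gamma)=(-1)^n\int_{\mathbb R^n}[s(t)]\,d\chi(t).
\end{equation}
Such integrals obey Fubini's theorem \cite{viro}. Integrate first over a
common shift $\tau$ of the times in $X$. Only the labels of the cut lines
change, each from $-$ through $0$ to $+$. Since $G^0=G^+$, the integrand is
constant on intervals
$(-\infty,\tau_1)$, $[\tau_1,\tau_2),\dots,[\tau_l,\infty)$.
The first has $\chi=-1$, like the whole line, and the others have $\chi=0$.
We may therefore give all cut lines the label $-$ throughout. The integral
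then factorizes into
$\bar W_{-\xi}(\Gamma_X)\,\bar W_{-\xi}(\Gamma_Y)\prod G^-$.
Conjugating and averaging gives (\ref{causal}), which completes (III).

We remark that this section has not used the form of the vertices. It
applies equally to any Hermitian polynomial interaction of bosons with
Schwartz kernels, however non-local.

\section{Ward Identity and Gauge Invariance \label{W}}

The proof rests on one property of the rule. Let $e$ be a fermion line
joining two different vertices, and let $\Gamma/e$ be the graph with $e$
shrunk to a point. Since $\xi_e=0$, the condition $s_e=0$ says that the two
vertices have the same auxiliary time. So the patterns of $\Gamma$ with
$s_e=0$ are the patterns of $\Gamma/e$ {\sl with the same delays}.
Shrinking a zero line changes neither reachability nor $d(s)$. Hence
\begin{equation}
\text{the coefficient of $G^0_e$ in }W_\xi(\Gamma)
\text{ is }W_\xi(\Gamma/e).
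\label{contract}
\end{equation}

Consider the sum of all graphs in which one photon leg is marked and
replaced by a gradient $\partial\lambda$. By (\ref{var}) the marked
vertices of $V_\gamma$ add up to zero, while a marked vertex of $V_f$
carries the factor
\begin{equation}
[K,L]+BL-LB .
\label{marked}
\end{equation}
On a fermion line $KG^s=G^sK=i\,\delta_{s0}$. The two lines adjacent to the
first term of (\ref{marked}) therefore give
\begin{equation}
G^s\,[K,L]\,G^{s'}=i\,\delta_{s0}\,L\,G^{s'}-i\,\delta_{s'0}\,G^sL .
\label{wt}
\end{equation}
An external fermion obeys the free Dirac equation and behaves here like a
line with label $\pm$. On open lines and mixed loops all integrals converge,
so (\ref{wt}) may be used directly. On a loop of zero lines it is property
(c). A loop through the marked vertex alone vanishes, since $\Pi_1=0$.

In the first term on the right of (\ref{wt}), a Feynman line $e$ has been
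cancelled. The neighbouring vertex $iB$ merges with the marked one into
$iB\cdot iL=-BL$. If there are $n$ unmarked vertices, the $n$ choices of
this neighbour turn $1/n!$ into $1/(n-1)!$. By (\ref{contract}) the
remaining lines carry exactly $W(\Gamma/e)$. These graphs thus cancel the
graphs which contain the term $BL$ of (\ref{marked}). In the same way the
second term of (\ref{wt}) gives $-iL\cdot iB=LB$ and cancels the term $-LB$.
The whole sum vanishes.

If the marked leg is external, this says that the normal ordered expression
for $S$ satisfies
\begin{equation}
\delta_\lambda S=0 .
\label{ward}
\end{equation}
For $\lambda=e^{-ikx}$ it is the Ward identity $k^\mu M_\mu=0$. The other
photons may have arbitrary polarizations.

The cancellation took place with the delays and labels of all photon lines
held fixed. The marked leg may therefore also be one end of an internal
line. Now add to the photon functions $G^s_{\mu\nu}(x,y)$ terms which are
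gradients in $x$ or in $y$, multiplied by a parameter $\alpha$. Then
$dS/d\alpha$ is a sum of the kind just considered, and it vanishes. In
particular $S$ is the same in all covariant gauges.

Finally, the commutator of $a_\nu(y)$ with the annihilation or creation part
of $\partial\cdot a(x)$ is a c-number gradient in $y$. By (\ref{ward}) both
parts commute with $S$, and hence with $S^\dagger$. So $S$ and $S^\dagger$
preserve the Gupta--Bleuler subspace
\begin{equation}
\mathcal D'=\{\Psi\in\mathcal D:\ \partial\cdot a^{(+)}\Psi=0\},
\end{equation}
on which the metric is positive semi-definite. By (I) they preserve the
metric, and therefore the null subspace $\mathcal D''\subset\mathcal D'$.
They induce mutually inverse isometries of $\mathcal D'/\mathcal D''$, the
space of electrons, positrons and transverse photons. This proves (II) to
all orders.

\section{Tree Amplitudes \label{T}}

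On a tree, the rule of \cite{ry} puts a step function on every line, with
derivatives acting from outside, and the two directions add up to $G^0$.
It thus gives the Feynman-gauge trees of $I[A,\psi]$. For $\rho=1$ our rule
gives the Feynman-gauge trees of $I[A[a],\psi]$. Their equality is an
instance of the equivalence theorem; for explicit processes see \cite{lty}.
We give the argument for any number of legs.

Take $N$ on-shell waves $\phi_je^{-ip_jx}$ with $\sum p_j=0$ and transverse
photon polarizations. Assume that no sum of between $2$ and $N-2$ of the
momenta lies on a mass shell. Introduce parameters
$\eta_1,\dots,\eta_{N-1}$ with $\eta_j^2=0$, anticommuting for fermions, and
consider fields
\begin{equation}
\Phi=\sum_{J\neq\emptyset}\eta_J\,\Phi_J\,e^{-ip_Jx},\qquad
\eta_J=\prod_{j\in J}\eta_j,\quad p_J=\sum_{j\in J}p_j,\quad
\Phi_{\{j\}}=\phi_j .
\end{equation}
Let $E(\Phi)$ be the Euler--Lagrange expression without gauge fixing. Call
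$\Phi$ {\sl admissible} if $E(\Phi)$ vanishes below degree $N-1$ in the
$\eta$'s. Let $M(\Phi)$ be the top coefficient of $E(\Phi)$, contracted with
$\phi_N$. It does not depend on the top coefficient of $\Phi$, because
$\phi_N$ solves the free equation.

In either set of variables, the sum of trees with one off-shell leg solves
the gauge-fixed equations below degree $N-1$. The Noether identity and
$p_J^2\ne0$ then force the divergence of the photon field to vanish degree
by degree. So this sum is admissible, and $M$ is the tree amplitude.

For the action (\ref{action}), all admissible fields give the same $M$.
Indeed, suppose that two of them first differ at a degree between $2$ and
$N-2$. The difference there solves the free equation off the mass shell, so
it is a pure gauge, and a gauge transformation removes it. This preserves
admissibility and $M$, since $E$ transforms covariantly and begins at the
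top degree. Repeating the step, we make the two fields agree below the top
degree.

Now let $(a,\psi)$ be admissible for $I[A[a],\psi]$. The chain rule gives
$E_a=(\delta A/\delta a)^TE_A$, and $\delta A/\delta a$ is $1$ plus terms of
positive degree. Hence $(A[a],\psi)$ is admissible for (\ref{action}), with
the same $M$. This proves (IV). In particular the lowest-order Compton
amplitude is that of \cite{ry}.

\section{An Obstruction at Two Loops \label{O}}

One might hope to keep the variable $A$, add ghosts, and use BRST symmetry,
as suggested in \cite{ry}. The usual diagrammatic proof \cite{thv} then
cancels photon and ghost propagators as well, so it needs (\ref{contract})
on every line. The one-loop formula (\ref{oneloop}) has this property. We
show that it cannot be kept at two loops. One species of real boson suffices
for the argument.

Let a rule assign to each graph a numerical combination $U(\Gamma)$ of the
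products $\prod_eG_e^{s_e}$, which are now treated as independent symbols.
Assume that $U$ does not depend on the labelling and orientation of the
lines, and equals $1$ on a vertex without lines. Then the following three
conditions are incompatible.

\smallskip\noindent
(i) Causality: substituting $G^0\to G^+$ on the lines of any cut gives
(\ref{causal}).

\smallskip\noindent
(ii) Contraction: (\ref{contract}) holds for every line joining different
vertices.

\smallskip\noindent
(iii) Unitarity to first order in $V$: $\bar U=U$ on graphs with one vertex.

\smallskip
To see this, use on each line the basis
\begin{equation}
H=G^++G^-,\qquad D=G^+-G^-,\qquad P=G^0-\tfrac12H .
\end{equation}
Reversing a line changes only the sign of $D$. A vertex with one line
returning to it therefore has the value $\ell=\beta H+\kappa P$, with
constants $\beta$ and $\kappa$. Since $\bar H=H$ and $\bar P=-P$, condition
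(iii) makes $\kappa$ purely imaginary.

Join two such vertices, with loops $1$ and $2$, by a line $3$. Condition (i)
for the two directions of the cut sets $P_3=\pm D_3/2$ and gives
$\ell_1\ell_2(H_3\pm D_3)/2$. Subtracting, we find that the coefficient of
$P_3$ is $\ell_1\ell_2$. By (ii), a single vertex with two loops has the
value $\ell_1\ell_2$.

Now take two vertices joined by three lines. By (ii), the coefficient of
each $P_j$ is the product of the other two $\ell$'s. So the terms containing
a $P$ contain no $D$, and $P_1P_2P_3$ has the coefficient $\kappa^2$.
Setting all $P_j=\pm D_j/2$ must give $\prod_j(H_j\pm D_j)/2$. Subtract the
two cases and compare the coefficients of $D_1D_2D_3$. The result is
\begin{equation}
\kappa^2=1 ,
\end{equation}
which contradicts (iii).

The value $\kappa=1$ is that of the ordinary, non-unitary Feynman rule. The
cubic term in the commutator function $D$ is the analogue of the term which
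distinguishes the Moyal bracket from the Poisson bracket \cite{groe}. Our
construction escapes the contradiction because it needs (ii) only on fermion
lines. We remark that the argument concerns rules which work graph by graph
with constant weights. It does not exclude momentum-dependent weights or
additional counterterms in the original variables.

\section{Conclusion \label{L}}

We have constructed an S-matrix for STNC QED with an explicit covariant
Feynman rule. It satisfies the Ward identity and is unitary on the physical
states to all orders in $g$, exactly in $\theta$. It has the tree amplitudes
of \cite{ry} and replaces the minimal realization in loops.

The result does not conflict with known difficulties of theories non-local
in time. Marnelius found that solving non-local operator field equations
need not yield a unitary S-matrix \cite{marn}. We impose no operator
ordering on the field equation, and simply define the out-field as
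$S^\dagger aS$. Fujikawa observed that unitarity and a forward flow of
positive energy through every time slice cannot both hold \cite{fuji}.
The terms $G^-G^+$ in (\ref{banana}) reflect this. By (\ref{causal}) they
cancel between groups of vertices which are separated in time.

Three questions remain open. First, we have not removed the cutoff. This
involves the mixing of ultraviolet and infrared singularities, and non-local
counterterms may be needed already at one loop \cite{zahn}. Second, the
construction is not unique. Any even continuous distribution of independent
delays satisfies (I)--(IV), and the choice first affects the rule at two
loops. Third, for a $U(N)$ theory the Seiberg--Witten map leaves a
non-linear gauge symmetry, so the obstruction of section \ref{O} would have
to be overcome in another way.

\end{document}
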